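\documentclass[onecolumn,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact tests of conformal gravity with cosmic ages and baryon acoustic oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal gravity has been reported to fit SNIa and Hubble parameter data and to accommodate the age of APM~08279+5255 at 3$\sigma$. Here we test it with inequalities that hold for entire families of its solutions. In the usual conformal cosmology, the time between $z=15$ and $z=3.91$ is at least 1.99 Gyr for $H_0=69.3$ km s$^{-1}$Mpc$^{-1}$, whatever the other parameters are. However, every such universe has $\chi^2>500$ against the DESI DR2 distances, for any length of the comoving ruler. A sharp bound on the angular diameter distance gives $\chi^2>320$ for any scalar self-coupling, any curvature and any matter obeying the null energy condition. Even if only the trace of the field equations is kept, so that a traceless source of either sign is allowed, we find $\chi^2>45$. This rises to $\chi^2>85$ if the universe is old enough to host the quasar and the ruler is at most 155 Mpc long.
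\end{abstract}

\maketitle

\section{Introduction}

The standard cosmological model ($\Lambda$CDM) accounts for the accelerated expansion and for galactic dynamics with two components of unknown nature. Conformal gravity (CG), whose action is the square of the Weyl tensor, has been developed as an alternative to both \cite{Mannheim2006}. Its effective gravitational constant is negative on cosmological scales \cite{Mannheim1992}, and the resulting expansion law describes SNIa data at $z\lesssim1$ \cite{Mannheim2003}. The theory has also been fitted to rotation curves \cite{OBrien}, although these fits are disputed \cite{Horne,Hobson}, and it has difficulty producing deuterium \cite{Elizondo}.

One argument in favor of CG comes from cosmic ages. The iron abundance of the quasar APM~08279+5255 at $z=3.91$ indicates an age of 2.1 Gyr, with a 1$\sigma$ lower limit of 1.8 Gyr and a lowest limit of 1.5 Gyr \cite{Friaca,Yang2010}. A $\Lambda$CDM universe is only about 1.6 Gyr old at that redshift. Yang et al. \cite{Yang2013} fitted CG, with matter neglected, to SNIa and $H(z)$ data. They obtained $q_0=-0.33\pm0.06$ and $H_0=69.3\pm0.5$ km s$^{-1}$Mpc$^{-1}$, and found that the age of the quasar is accommodated at 3$\sigma$.

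Distance tests at higher redshift have been less favorable. Gamma-ray bursts were used in \cite{Diaferio}. Roberts et al. \cite{Roberts} added quasars and found $\Delta\chi^2=48$ in favor of $\Lambda$CDM. Lindner et al. \cite{Lindner}, in the work closest to ours, included baryon acoustic oscillations (BAO) and found CG strongly disfavored. These studies fit an expansion law with a few parameters. They leave open whether CG can be saved by a general matter content, or by the Weyl term in the field equations, which vanishes in an exactly homogeneous universe but need not vanish in ours.

Here we address both possibilities without fitting any parameter. We derive inequalities satisfied by all solutions of a given kind, and turn them into lower bounds on $\chi^2$ for the DESI DR2 data \cite{DESI,Lya}. Inequalities of this sort have a long history. Energy conditions were used to bound ages in \cite{Visser}, and BAO inequalities that test for acceleration were proposed in \cite{Sutherland} and applied to DESI in \cite{Herold}. Evidence for past deceleration from the Ly$\alpha$ forest goes back to \cite{Busca}. The main new ingredients below are a sharp two-redshift distance bound and a comparison argument that uses only the trace equation. Neither needs a prior on the curvature or assumes that the expansion always accelerates.

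The paper is organized as follows. Section II sets out the cosmology of CG and derives the distance bounds. Section III compares them with the data, extends the test to the trace equation, and treats the age of APM~08279+5255. Section IV contains our conclusions and the limitations of the analysis.

\section{Cosmology in conformal gravity}

The matter sector of CG contains a conformally coupled scalar $S$ with potential $\lambda S^4$. In the gauge $S=S_0$, where particle masses are constant, the field equations are \cite{Mannheim2006}
\begin{equation}\label{field}
4\alpha_{\rm g}W^{\mu\nu}=T^{\mu\nu}_{\rm kin}-\frac16S_0^2\Big(R^{\mu\nu}-\frac12g^{\mu\nu}R\Big)-\lambda S_0^4g^{\mu\nu}.
\end{equation}
Here $W^{\mu\nu}$ is the Bach tensor and $T^{\mu\nu}_{\rm kin}$ describes a conserved fluid of density $\rho$ and pressure $p$. We consider a Robertson-Walker geometry with spatial curvature $K$, set $c=a_0=1$, and write
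\begin{equation}
x=1+z,\qquad u=a^2=x^{-2},\qquad \kappa=-K,\qquad U=H^2-\kappa x^2 .
\end{equation}
We assume that $H$ is smooth and positive at the redshifts considered. The Bach tensor vanishes in this geometry, so Eq.~(\ref{field}) gives
\begin{equation}\label{fried}
U=-\frac{2\rho}{S_0^2}-2\lambda S_0^2,\qquad
\frac{dU}{dx}=-\frac{6(\rho+p)}{xS_0^2},\qquad
\frac{\ddot a}{a}=-2\lambda S_0^2+\frac{\rho+3p}{S_0^2}.
\end{equation}

The Bach tensor is traceless in every spacetime. The trace of Eq.~(\ref{field}) therefore holds without any symmetry and for any $\alpha_{\rm g}$:
\begin{equation}\label{trace}
-\frac R6=-4\lambda S_0^2-\frac{\rho-3p}{S_0^2}.
\end{equation}
In the convention of \cite{Mannheim2006}, a Robertson-Walker metric has $-R/6=\dot H+2H^2+K/a^2=2(U-y\,dU/dy)$, where $y=x^4$. Differentiating gives
\begin{equation}\label{convex}
2y\frac{d^2U}{dy^2}=\frac{1}{S_0^2}\frac{d(\rho-3p)}{dy}.
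\end{equation}

We distinguish three cases. In each of them $S_0$ and $K$ are arbitrary.
\begin{itemize}
\item[(I)] Eq.~(\ref{fried}) holds with $\lambda\le0$, $\rho+p\ge0$ and $\rho+3p\ge0$. Then $\ddot a\ge0$. This case contains the model of \cite{Mannheim2003,Yang2013}, with any amounts of dust and radiation.
\item[(II)] Eq.~(\ref{fried}) holds with arbitrary $\lambda$, and matter obeys the null energy condition $\rho+p\ge0$. Then $U$ does not increase with $z$. Deceleration is allowed.
\item[(III)] Only Eq.~(\ref{trace}) is imposed, with arbitrary $\lambda$, and $\rho-3p$ does not decrease with $z$. This is true of dust, radiation, free-streaming massive particles and their mixtures. By Eq.~(\ref{convex}), $U$ is then a convex function of $y$.
\end{itemize}
Case III allows a term proportional to $x^4$, of either sign and any size, to be added to $H^2$. It covers any effect of inhomogeneities that acts on the background as a traceless source, which is the natural way to represent an averaged Bach tensor. Similar uses of the trace in general relativity are found in \cite{Green,Floerchinger}.

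Let $\ell=\int_0^zdz'/H$, and let a prime denote $d/d\ell$. The transverse comoving distance obeys $D_M''=\kappa D_M$ and $D_M'^{\,2}=1+\kappa D_M^2$, with $D_M=0$ and $D_M'=1$ at $z=0$. We also use
\begin{equation}
D_A=D_M/x,\qquad D_H=1/H,\qquad D_V=(zD_M^2D_H)^{1/3},\qquad F=D_M/D_H .
\end{equation}
For $P=xD_M'-HD_M$, direct differentiation gives
\begin{equation}\label{focus}
\frac{dD_A}{du}=-\frac{P}{2\dot a},\qquad \frac{dP}{dx}=-\frac{D_M}{2H}\frac{dU}{dx},\qquad P|_{z=0}=1 .
\end{equation}
This is the focusing equation \cite{Sachs} in Robertson-Walker form. In cases I and II, $P$ cannot decrease with $z$ as long as $D_M\ge0$. But then $P\ge1$, so $D_A$ increases and $D_M$ stays positive. Matter thus defocuses light in CG, and $D_A$ has no maximum.

In case I, neither $xD_H=1/\dot a$ nor $P/\dot a$ decreases with $z$. By Eq.~(\ref{focus}), $2D_A/(1-u)$ is the mean of $P/\dot a$ over the interval $[u,1]$, so it does not decrease either. It follows that
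\begin{equation}\label{N}
N(z)\equiv\frac65\,\frac{xD_M}{x^2-1}+\frac25\,xD_H
\end{equation}
is a nondecreasing function of $z$. The positive weights are chosen to keep the observational error small.

We now find how fast $D_A$ must grow in case II. Take $0<z_1<z_2$ and define
\begin{equation}
\Delta=\frac{D_A(z_2)}{D_A(z_1)}-1>0,\qquad \tau=1-\frac{x_1^2}{x_2^2},\qquad f=\frac{F(z_1)}{x_1},\qquad n=\frac{P(z_1)}{x_1}\ge\frac1{x_1}.
\end{equation}
For $z\ge z_1$ we have $U\le U(z_1)$, that is, $\dot a^2\le\kappa+(\dot a_1^2-\kappa)u/u_1$. We insert this and $P\ge P(z_1)$ into Eq.~(\ref{focus}) and integrate:
\begin{equation}
D_A(z_2)-D_A(z_1)\ge\frac{P(z_1)(u_1-u_2)}{\dot a_1+\sqrt{(1-\tau)\dot a_1^2+\tau\kappa}} .
\end{equation}
At $z_1$ we have $\dot aD_M=f$ and $D_M'=f+n$, so $\kappa D_M^2=(f+n)^2-1$. Eliminating the curvature in this way gives
\begin{equation}\label{step}
\Delta\ge\frac{n\tau}{f+\sqrt{f^2+\tau(n^2+2fn-1)}} .
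\end{equation}

Suppose that $\Delta^2(1+x_1^2)\le\tau$. Then
\begin{equation}\label{step2}
2f\Delta(1+\Delta)\ge n(\tau-\Delta^2)+\Delta^2/n .
\end{equation}
If $f\Delta\le n\tau$, this follows by isolating the root in Eq.~(\ref{step}) and squaring. If $f\Delta>n\tau$, it holds because $\Delta^2/n\le nx_1^2\Delta^2\le n\tau$, so that the right side is at most $2n\tau$. For $n\ge1/x_1$ the derivative of the right side with respect to $n$ is at least $\tau-\Delta^2(1+x_1^2)\ge0$. We may therefore replace $n$ by $1/x_1$. Hence every universe of case II satisfies
\begin{equation}\label{sharp}
\Delta>\sqrt{\frac{\tau}{1+x_1^2}}\qquad\text{or}\qquad 2F(z_1)\,\Delta(1+\Delta)\ge\tau+(x_1^2-1)\Delta^2 .
\end{equation}
The second relation is sharp. When $\rho=p=0$, both $U$ and $P$ are constant and it becomes an equality.

A linear form is more convenient for statistics. Put $m=x_1^2-1$ and $\gamma=\sqrt{m^2+m\tau}-m$. Since $\tau+m\Delta^2-2\gamma(1+\Delta)=m(\Delta-\gamma/m)^2\ge0$, the second relation implies $F(z_1)\Delta\ge\gamma$, or
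\begin{equation}\label{linear}
D_A(z_2)-D_A(z_1)\ge\frac{\gamma}{x_1}D_H(z_1).
\end{equation}

\section{Observational constraints on conformal gravity}

In this section we first test cases I and II with BAO data. We then treat case III, and finally return to the old quasar. All derived numbers are evaluations of the closed formulas given in the text.

\subsection{Constraints from BAO data}

Table \ref{data} lists the DESI DR2 galaxy measurements that we use \cite{DESI}, together with the joint Ly$\alpha$ BAO and full-shape result \cite{Lya}. We regard $r_{\rm d}$ as an unknown comoving length and make no assumption about its origin. As in the DESI analysis, the errors are taken to be Gaussian and different redshifts to be independent. The two Ly$\alpha$ distances are weakly correlated: the 1\% precision of their ratio corresponds to a coefficient near 0.2. We assume only that it lies between 0 and 0.5, and each time take the end that weakens our conclusion.

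\begin{table}[h]
\caption{\label{data}DESI DR2 distances and their correlation coefficients. In addition, $D_V(0.295)/r_{\rm d}=7.942\pm0.075$.}
\begin{tabular}{c|c|c|c}\hline\hline
$z$ & $D_M/r_{\rm d}$ & $D_H/r_{\rm d}$ & correlation\\ \hline
0.510 & $13.588\pm0.167$ & $21.863\pm0.425$ & $-0.459$\\
0.706 & $17.351\pm0.177$ & $19.455\pm0.330$ & $-0.404$\\
0.934 & $21.576\pm0.152$ & $17.641\pm0.193$ & $-0.416$\\
1.321 & $27.601\pm0.318$ & $14.176\pm0.221$ & $-0.434$\\
2.33 & $39.32\pm0.33$ & $8.600\pm0.066$ & see text\\ \hline\hline
\end{tabular}
\end{table}

Suppose that a model satisfies $L\ge0$, where $L$ is linear in the distances up to a constant, and that the data give $L=-\delta\pm\sigma$ with $\delta>0$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{chi}
\chi^2\ge(\delta/\sigma)^2 .
\end{equation}
If a model must satisfy at least one of several such inequalities, the smallest of the bounds applies. Adding data cannot lower $\chi^2$, so the bounds hold for the full set of 13 DESI measurements. For comparison, flat $\Lambda$CDM has $\chi^2\simeq10$ for the original DR2 BAO set \cite{DESI}.

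For case I, Table \ref{data} gives $N/r_{\rm d}=32.44\pm0.26$, $31.87\pm0.23$, $31.92\pm0.15$ and $27.03\pm0.19$ at $z=0.51$, 0.706, 0.934 and 2.33. The theory requires the last value to be no smaller than the others. A weighted mean of the first three gives the first row of Table \ref{tests}, and hence
\begin{equation}
\chi^2>500\qquad\text{(case I)}.
\end{equation}

For case II we take $z_1=0.934$ and $z_2=2.33$. Then $\tau=0.66269$, $\gamma=0.31342$, $\gamma/x_1>0.162$ and $\sqrt{\tau/(1+x_1^2)}>0.37$. Equations (\ref{sharp}) and (\ref{linear}) give the two alternatives listed for case II in Table \ref{tests}. Both are violated by at least 18$\sigma$, so
\begin{equation}
\chi^2>320\qquad\text{(case II)}.
\end{equation}
The conflict can be seen directly. With the measured value $F(0.934)=1.223$, Eq.~(\ref{sharp}) requires $\Delta\ge0.280$. The data give $\Delta=0.058\pm0.012$.

\begin{table}[h]
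\caption{\label{tests}Every universe of a given case satisfies $L\ge0$ for at least one row of its block. The quantity $\Sigma$ is defined in Eq.~(\ref{Sigma}). The last block assumes an age of at least 1.5 Gyr at $z=3.91$ and $r_{\rm d}\le155$ Mpc. The last column is rounded down.}
\begin{tabular}{c|l|c|c}\hline\hline
Case & $L$ & measured $L/r_{\rm d}$ & $\delta/\sigma$\\ \hline
I & $N(2.33)-\frac14[N(0.51)+N(0.706)+2N(0.934)]$ & $-5.008\pm0.222$ & 22.5\\ \hline
II & $D_A(2.33)-D_A(0.934)-0.162D_H(0.934)$ & $-2.206\pm0.122$ & 18.0\\
 & $D_A(2.33)-1.37D_A(0.934)$ & $-3.476\pm0.146$ & 23.7\\ \hline
III & $\Sigma-21.83D_V(0.295)$ & $-13.68\pm2.02$ & 6.76\\
 & $\Sigma-20.06D_H(2.33)$ & $-12.83\pm1.78$ & 7.21\\
 & $D_M(2.33)-1.105D_M(0.51)-3.450D_V(0.295)$ & $-3.095\pm0.458$ & 6.75\\
 & $D_M(2.33)-1.105D_M(0.51)-3.170D_H(2.33)$ & $-2.957\pm0.432$ & 6.84\\
 & $D_M(2.33)-3.68D_M(0.51)$ & $-10.68\pm0.70$ & 15.3\\ \hline
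III, with age & $0.823D_H(2.33)-D_V(0.295)$ & $-0.864\pm0.093$ & 9.33\\
 & $D_H(2.33)-9.21r_{\rm d}$ & $-0.610\pm0.066$ & 9.24\\
 & $D_M(2.33)-1.425D_M(0.51)-2.808D_H(2.33)$ & $-4.192\pm0.447$ & 9.37\\
 & $D_M(2.33)-3.68D_M(0.51)$ & $-10.68\pm0.70$ & 15.3\\ \hline\hline
\end{tabular}
\end{table}

\subsection{Constraints from the trace equation alone}

In case III light can be focused, so the argument above does not apply. Instead we compare the unknown expansion law with a reference law
\begin{equation}
B(x)=B_0+kx^2+B_4x^4,\qquad B_0,\,k,\,B_4>0 .
\end{equation}
A bar will denote distances in the reference universe, which has $H^2=B$ and $\kappa=k$. Choose a number $V\ge\bar D_V(0.295)$, put $W=\bar D_H(2.33)$, and define
\begin{equation}\label{s}
s=\min\{D_V(0.295)/V,\ D_H(2.33)/W\}.
\end{equation}
The convexity of $U$ is unaffected by a rescaling of all lengths. We therefore set $s=1$ during the derivation and restore it in the results. With $X=3.33$, let
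\begin{equation}
w(x)=\frac{(x^2-1)(X^2-x^2)}{1+X^2}=x^2-\frac{x^4+X^2}{1+X^2},\qquad
B_\kappa=B+\max(\kappa-k,0)\,w .
\end{equation}
For $\kappa>k$, the difference $H^2-B_\kappa$ equals $U$ plus a linear function of $y$. For $\kappa\le k$ there is the further term $(\kappa-k)\sqrt y$, which is convex. Thus $H^2-B_\kappa$ is convex in $y$ for every $\kappa$. It is nonpositive at $z=2.33$, because $w(X)=0$ and $D_H(2.33)\ge W$.

We claim that it is also nonpositive somewhere in $0\le z\le0.295$. Suppose instead that $H^2>B_\kappa\ge B$ on this whole interval. Then $D_H<\bar D_H$ and $\ell\le\bar\ell$ there. If $\kappa\le k$, it follows at once that $|D_M|\le\sinh(\sqrt k\,\bar\ell)/\sqrt k=\bar D_M$.

If $\kappa>k$, put $G=d\bar D_M/dz$, so that $G^2B=1+k\bar D_M^2$. Since $B(1)\le B\le x^4B(1)$, we have
\begin{equation}
\frac{\bar D_M}{G}=\sqrt{B/k}\,\tanh(\sqrt k\,\bar\ell)\le\sqrt B\,\bar\ell\le zx^2 .
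\end{equation}
On the interval in question $z^2x^4\le0.83z$, while $w\ge1.5z$. Hence $G^2w\ge\bar D_M^2$, and so $G^2B_\kappa\ge1+\kappa\bar D_M^2$. Therefore
\begin{equation}
\ell\le\int_0^z\frac{dz'}{\sqrt{B_\kappa}}\le\int_0^{\bar D_M}\frac{dD}{\sqrt{1+\kappa D^2}},
\end{equation}
which again gives $D_M\le\bar D_M$. For either range of $\kappa$ we obtain $D_V(0.295)<V$, contrary to Eq.~(\ref{s}). This proves the claim, and convexity now yields
\begin{equation}\label{barrier}
H^2\le B_\kappa\qquad\text{for }0.295\le z\le2.33 .
\end{equation}

For $\kappa\le k$, Eq.~(\ref{barrier}) bounds the radial distances from below. In particular,
\begin{equation}\label{Sigma}
\Sigma\equiv D_H(0.51)+2D_H(0.706)+4D_H(0.934)+2D_H(1.321)\ge s\bar\Sigma .
\end{equation}

For $\kappa>k$ we bound a transverse distance. Write $D_1=D_M(0.51)$ and $D_2=D_M(2.33)$. With all integrals taken over $1.51\le x\le3.33$, define
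\begin{equation}
J=\Big(\int x^{-4/3}dx\Big)^3=0.22252,\qquad I_w=\int x^{-4}w\,dx=0.13087,
\end{equation}
\begin{equation}
I=\int x^{-4}B\,dx=0.087789B_0+0.361951k+1.82B_4 .
\end{equation}
H\"older's inequality gives $J\le(\int dx/H)^2\int x^{-4}H^2dx$. Together with Eq.~(\ref{barrier}), this implies
\begin{equation}\label{holder}
J\,\Psi(\kappa)\le I+(\kappa-k)I_w,\qquad \Psi(\kappa)\equiv\Big(\int_{D_1}^{D_2}\frac{dD}{\sqrt{1+\kappa D^2}}\Big)^{-2}.
\end{equation}
At fixed $D_1$ and $D_2$, the function $\Psi$ is a constant times a power mean, of exponent $-1/2$, of positive functions linear in $\kappa$. It is therefore concave. Its slope at infinity is $1/\ln^2(D_2/D_1)$, so
\begin{equation}
\Psi(\kappa)\ge\Psi(k)+\frac{\kappa-k}{\ln^2(D_2/D_1)} .
\end{equation}
Comparison with Eq.~(\ref{holder}) leaves two possibilities. One is $\ln^2(D_2/D_1)>J/I_w$, which implies
\begin{equation}\label{ratio}
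D_2\ge3.68D_1 .
\end{equation}
The other is $J\Psi(k)\le I$. With $\theta=\sqrt{kJ/I}$, this reads $\operatorname{arsinh}(\sqrt kD_2)\ge\operatorname{arsinh}(\sqrt kD_1)+\theta$, that is, $D_2\ge D_1\cosh\theta+\sqrt{1/k+D_1^2}\,\sinh\theta$. For any angle $\phi$, the root is at least $D_1\sin\phi+\cos\phi/\sqrt k$. Restoring $s$, we find
\begin{equation}\label{trans}
D_2\ge\alpha D_1+\beta s,\qquad \alpha=\cosh\theta+\sin\phi\sinh\theta,\qquad \beta=\frac{\cos\phi\,\sinh\theta}{\sqrt k}.
\end{equation}
Thus, for any reference law, every universe of case III satisfies at least one of Eqs.~(\ref{Sigma}), (\ref{ratio}) and (\ref{trans}).

It remains to find a valid $V$. The function $B$ is convex in $x$, so it lies above its tangent at $x=1.1475$. Integrating with the tangent in place of $B$ gives
\begin{equation}\label{V}
\bar\ell(0.295)\le\frac{0.59}{\sqrt{B_+}+\sqrt{B_-}},\qquad B_\pm=\Big(B\pm0.1475\frac{dB}{dx}\Big)_{x=1.1475}.
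\end{equation}

We now choose $(B_0,k,B_4)=(10,\,1.4,\,0.88)\times10^{-4}r_{\rm d}^{-2}$ and $\sin\phi=0.16$, and quote lengths in units of $r_{\rm d}$. At $z=0.295$ we have $\bar\ell\le8.0771$, $\bar D_M\le8.0894$ and $\bar D_H=25.974$, so $V=7.945$ is allowed. The four radial distances in $\bar\Sigma$ are 23.724, 21.552, 19.053 and 15.236. The remaining constants are
\begin{equation}
\bar\Sigma=173.51,\qquad W=8.6473,\qquad \theta=0.32299,\qquad \alpha=1.1052,\qquad \beta=27.417 .
\end{equation}
The minimum in Eq.~(\ref{s}) is attained by one of its two entries, so Eqs.~(\ref{Sigma}) and (\ref{trans}) each give two linear alternatives. With Eq.~(\ref{ratio}), and with the coefficients rounded in the safe direction, these are the five rows for case III in Table \ref{tests}. Every row is violated by at least 6.75$\sigma$, and so
\begin{equation}
\chi^2>45\qquad\text{(case III)}.
\end{equation}
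The coefficients were chosen with the data in view, which does not affect the bound on $\chi^2$. For 13 degrees of freedom, with no deduction for free parameters, a value this large has probability below $3\times10^{-5}$.

\subsection{Test with the age of APM~08279+5255}

An object that formed at redshift $z_{\rm f}$ and is seen at redshift $z$ has age $T=\int_{a_{\rm f}}^{a}da/\dot a$. In case I we have $\dot a\le H_0$ in the past, so
\begin{equation}\label{age1}
T\ge\frac1{H_0}\Big(\frac1{1+z}-\frac1{1+z_{\rm f}}\Big).
\end{equation}
Equality holds for linear expansion, whose ability to accommodate old quasars was noted in \cite{Sethi}. For $z=3.91$, and with the values $z_{\rm f}=15$ and $H_0=69.3$ km s$^{-1}$Mpc$^{-1}$ of \cite{Yang2013}, the bound is 1.99 Gyr. It exceeds 1.8 Gyr for every $H_0\le76.6$ km s$^{-1}$Mpc$^{-1}$. At $H_0=69.3$ km s$^{-1}$Mpc$^{-1}$, it exceeds 2.1 Gyr once $z_{\rm f}\ge17.3$. These statements need no fit of $q_0$.

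If $q_0$ is known, the bound can be improved. For dust and radiation, $u\rho$ is a positive combination of $u^{-1/2}$ and $u^{-1}$, so $\dot a^2=\kappa+uU$ is concave in $u$. Its slope is $\ddot a/a$, and the tangent at $u=1$ gives $\dot a^2\le H_0^2(1+q_0-q_0u)$. For $-1<q_0<0$ we obtain
\begin{equation}\label{age2}
T\ge\frac{\operatorname{arsinh}(\nu a)-\operatorname{arsinh}(\nu a_{\rm f})}{H_0\sqrt{-q_0}},\qquad \nu=\sqrt{\frac{-q_0}{1+q_0}},
\end{equation}
with equality when there is no matter. At the best fit of \cite{Yang2013} this is 2.42 Gyr. It also proves the remark made there that matter can only increase the age. However, the growth of $\dot a$ that guarantees these ages is also what makes $N(z)$ nondecreasing, in conflict with the data.

For case III we can test ages and distances together. We take $(B_0,k,B_4)=(7,\,6.8,\,0.43)\times10^{-4}r_{\rm d}^{-2}$ and $\sin\phi=1/3$. In units of $r_{\rm d}$, the distances at $z=0.295$ are $\bar\ell\le7.2425$, $\bar D_M\le7.2857$ and $\bar D_H=22.580$, and
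\begin{equation}
V=7.072,\qquad W=8.5978,\qquad \theta=0.62623,\qquad \alpha=1.4252,\qquad \beta=24.151 .
\end{equation}
If $D_V(0.295)/V<D_H(2.33)/W$, the first row of the last block of Table \ref{tests} holds. Otherwise $s=D_H(2.33)/W$. If then $\kappa>k$, Eq.~(\ref{trans}) or Eq.~(\ref{ratio}) gives the third or fourth row.

The remaining possibility is $\kappa\le k$. With $s=1$, the convex function $H^2-B$ vanishes at $z=2.33$ and is nonpositive at a lower redshift. It is therefore nonnegative for all $z\ge2.33$. Dropping $B_0$ and putting $u=4.91^{-2}$, we find for any $z_{\rm f}$
\begin{equation}
T\le s\int_{4.91}^\infty\frac{dx}{x\sqrt{kx^2+B_4x^4}}=\frac{s\,u}{\sqrt{B_4}+\sqrt{B_4+ku}}\le0.322\,D_H(2.33).
\end{equation}

Only here do we need an absolute scale. The best fit of \cite{Yang2013} gives $D_V(0.295)=1132$ Mpc, which corresponds to $r_{\rm d}=143$ Mpc, and the standard value is 147 Mpc. We assume $r_{\rm d}\le155$ Mpc. An age of at least 1.5 Gyr then means $T\ge2.967r_{\rm d}$, so $D_H(2.33)\ge9.21r_{\rm d}$, which is the second row. All four rows are violated by at least 9.24$\sigma$. We conclude that
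\begin{equation}
\chi^2>85\qquad\text{(case III, with }T\ge1.5\text{ Gyr)}.
\end{equation}

\section{Conclusions and discussions}

We have tested conformal gravity with inequalities in place of parameter fits. The 3$\sigma$ age result of \cite{Yang2013} has been replaced by the sharp bounds (\ref{age1}) and (\ref{age2}), which include matter exactly. The usual conformal cosmology does provide enough time for APM~08279+5255, but it has $\chi^2>500$ against the DESI DR2 distances. No choice of scalar self-coupling, curvature or matter obeying the null energy condition brings $\chi^2$ below 320. With an arbitrary traceless source added, $\chi^2$ still exceeds 45, and it exceeds 85 if even the lowest age estimate of the quasar is to be met with $r_{\rm d}\le155$ Mpc. The age of the quasar therefore gives no support to CG.

These numbers are lower bounds, and we have not found the exact minima of $\chi^2$. They rest on the published Gaussian summaries of the DESI data, which were obtained by rescaling a fiducial template. They also assume that the ruler is comoving. Since $F$ does not depend on the ruler, Eq.~(\ref{sharp}) shows how much that assumption would have to fail. At the central values, case II would need a ruler at least 21\% longer at $z=2.33$ than at $z=0.934$.

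In case III we have assumed that distances are still those of a Robertson-Walker geometry obeying Eq.~(\ref{trace}). We have not derived this from an averaging procedure. Strongly inhomogeneous light propagation, and theories with a different scalar sector or a separate Einstein term, lie outside our results. Within the stated assumptions, a conformal cosmology can fit the measured distances only if its trace equation is modified, or if $\rho-3p$ increases with time during part of the expansion.

\end{document}
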